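\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bom}{\overline{\Omega}}

\title{Dirac Singularities in the Parabolic-Elliptic Keller-Segel System in Dimensions \boldmath$n\geq 3$\unboldmath: A Short Proof by Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study radial solutions of the Neumann problem for
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu+u
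\]
in a ball in $\R^n$, $n\geq3$. Fl\"uchter recently proved that there is a minimal global measure-valued solution $u(t)=\theta(t)\delta_0+\rho(\cdot,t)\,dx$, that $\theta$ is nondecreasing and right-continuous, and that for concentrated initial data $\theta$ takes a small positive value after a short time, then grows strictly and tends to the total mass. We give a short proof of this theorem. Formation, monotonicity, strict growth and convergence all follow from one Riccati-type inequality for the moments $\int e^{-\lambda|x|^n}du(t)$, and no barrier functions have to be constructed. The proof also shows that concentration at a single scale is enough to create a Dirac mass, and that the convergence is exponential.
\medskip

\noindent\textbf{Keywords:} chemotaxis, Keller-Segel system, measure-valued solutions, Dirac mass, moment method

\noindent\textbf{MSC (2020):} 35B40, 35B44 (primary); 35A01, 35K55, 92C17 (secondary)
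\end{abstract}

\section{Introduction}

Cells that move towards a chemical which they secrete themselves can form dense aggregates. The standard model of this effect is due to Keller and Segel (\cite{KS}). We consider its simplification by J\"ager and Luckhaus (\cite{JL}),
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
for the cell density $u$ and the signal $v$. Throughout, $\Omega=B_R(0)\subset\R^n$ with $n\geq3$ and $R>0$, and
\begin{equation}\label{init}
u_0\in C^0(\bom)\ \text{is nonnegative and radial, with}\ \int_\Omega u_0=m>0.
\end{equation}
We set $\mu:=m/|\Omega|$ and $\omega_n:=n|B_1(0)|$, and abbreviate
\[
L:=R^n,\qquad M:=\frac m{\omega_n}=\frac{\mu L}n,\qquad \beta:=1-\frac2n\in(0,1),\qquad a(s):=n^2s^{1+\beta}.
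\]

Classical solutions of \eqref{KS} exist locally in time and may blow up (\cite{JL,Nagai,Winkler}). In the plane, blow-up comes with the formation of a Dirac mass (\cite{HV}). For $n\geq3$, radially decreasing solutions have blow-up profiles bounded by $C|x|^{-2}$ and carry no point mass at the blow-up time (\cite{SW}). In the whole space there are also solutions in which a ring of positive mass collapses onto the origin (\cite{HMV,CGMN}). The growth of a point mass after blow-up was studied by formal asymptotics in \cite{SC}. Fl\"uchter (\cite{F}) treated it rigorously within the following solution concept, which is based on the accumulated density of \cite{JL}; see \cite{TW} for a related approach in the plane.

\begin{definition}\label{def}
Let $u\in L^\infty_{loc}([0,\infty);\mathcal M_+(\bom))$ and $v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))\cap C^{1,0}((\bom\setminus\{0\})\times(0,\infty))$ be radial. The pair $(u,v)$ is a mass-conserving radially symmetric measure-valued solution of \eqref{KS} if two conditions hold. First, $w(s,t):=\omega_n^{-1}u(t)(B_{s^{1/n}}(0))$ belongs to $C^0((0,L]\times[0,\infty))\cap C^{2,1}((0,L]\times(0,\infty))$, has $w_s\geq0$, and satisfies
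\begin{gather}
w_t=a(s)w_{ss}+(nw-\mu s)w_s\qquad\text{in }(0,L)\times(0,\infty),\label{pde}\\
w(L,t)=M,\qquad w(s,0)=w_0(s):=\int_0^{s^{1/n}}r^{n-1}u_0(r)\,dr.\label{data}
\end{gather}
Second, for all $t>0$ and all radial $\psi\in C^\infty(\bom)$,
\begin{equation}\label{veq}
\int_\Omega\nabla v(\cdot,t)\cdot\nabla\psi\,dx=\int_{\bom}\psi\,d(u(t)-\mu\,dx).
\end{equation}
It is minimal if $u(t)(B_r(0))\leq\tilde u(t)(B_r(0))$ for all $r\in(0,R]$, all $t\geq0$ and all such solutions $(\tilde u,\tilde v)$.
\end{definition}

\noindent\textbf{Remark.} The sign in \eqref{veq} is the one dictated by \eqref{KS}. In \cite{F} the identity is printed with the opposite sign. Replacing $v$ by $-v$ passes from one version to the other and affects nothing else.
\medskip

Our aim is a short, independent proof of \cite[Theorem 1.2]{F}. We state it with two small additions, the smoothness of $\rho$ and the exponential rate.

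\begin{theorem}\label{main}
Assume \eqref{init}. Then \eqref{KS} has a minimal mass-conserving radially symmetric measure-valued solution $(u,v)$. It has the form
\[
u(t)=\theta(t)\delta_0+\rho(\cdot,t)\,dx,\qquad t\geq0,
\]
where $0\leq\rho\in C^0((\bom\setminus\{0\})\times[0,\infty))\cap C^\infty((\bom\setminus\{0\})\times(0,\infty))$, and $\theta:[0,\infty)\to[0,m]$ is nondecreasing and right-continuous.

Given $\gamma\in(0,1-\frac2n)$ and $c,\tau,\eta>0$, there is $\delta>0$ such that the condition
\begin{equation}\label{lower}
w_0(s)\geq c\,\varphi_\delta(s)\quad\text{for all }s\in[0,L],\qquad\text{where }\varphi_\delta(s):=\frac{s^2}{s^{2-\gamma}+\delta},
\end{equation}
implies $0<\theta(t_0)<\eta$ for some $t_0\in(0,\tau)$.

Whenever $\theta(t_0)>0$, the function $\theta$ is strictly increasing on $[t_0,\infty)$, and $\theta(t)\to m$ exponentially as $t\to\infty$.
\end{theorem}

\noindent\textbf{Remarks.}
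\begin{itemize}
\item[(i)] As in \cite{F}, the datum $u_0$ is fixed before $\delta$, so it matters how $\delta$ depends on it. In the proof in \cite{F}, $\delta$ depends on $\|u_0\|_{L^\infty(\Omega)}$ through a bound $w_0(s)\leq\overline c\,s^{\gamma_2}$. Here it depends on $u_0$ only through a number $\sigma\in(0,L)$ with $\omega_nw_0(\sigma)\leq\eta/2$. In particular, one $\delta$ serves all data that obey a given bound $w_0(s)\leq\overline c\,s^{\gamma_2}$ with $\gamma_2>0$, as in \cite[Proposition 1.3]{F}.
\item[(ii)] The number $\sigma$ is needed only for the inequality $\theta(t_0)<\eta$. The collapsing rings of \cite{CGMN} suggest that some such dependence is unavoidable, but we do not prove this.
\item[(iii)] The hypotheses can be met. If $c\leq ML^{-\gamma}$ and $\delta\leq L^{2-\gamma}$, then $w_0:=M\varphi_\delta/\varphi_\delta(L)$ comes from the continuous datum $u_0(x)=nw_0'(|x|^n)$ and satisfies $c\varphi_\delta(s)\leq w_0(s)\leq2M(s/L)^\gamma$. The upper bound provides a $\sigma$ that is independent of $\delta$.
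\end{itemize}

\subsection{Strategy and results for the accumulated density}

By \eqref{init}, $w_0$ is a nondecreasing function in $C^1([0,L])$ with $w_0(0)=0$ and $w_0(L)=M$. We call
\[
w\in C^0((0,L]\times[0,\infty))\cap C^{2,1}((0,L]\times(0,\infty))
\]
\emph{admissible} if it solves \eqref{pde}--\eqref{data} with $w\geq0$ and $w_s\geq0$. Then $w\leq M$, and we write
\[
h(t):=\lim_{s\searrow0}w(s,t)=\inf_{s\in(0,L]}w(s,t),\qquad t\geq0.
\]
Thus $h(0)=0$, and $\omega_nh(t)$ is the mass at the origin.

The proof in \cite{F} uses a two-stage regularization, a singularly weighted space-time estimate, several families of sub- and supersolutions, and a classification of steady states. We obtain the minimal solution in one step, by placing an absorbing boundary at $s=\eps$. After that we study only the average
\[
y_\lambda(t)=\frac1{\omega_n}\int_{\bom}e^{-\lambda|x|^n}du(t),
\]
which tends to $h(t)$ as $\lambda\to\infty$. Lemma \ref{key} says that once $y_\lambda$ has reached a threshold of size $\lambda^{-\beta}$, it satisfies
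\[
y_\lambda'\geq\frac{n\lambda}4\,y_\lambda\,(y_\lambda-h)\geq0
\]
for all later times. The threshold tends to zero as $\lambda\to\infty$ because $n\geq3$. The sign of $y_\lambda'$ gives the monotonicity of $h$. Since $y_\lambda$ is bounded, $h$ can neither stay zero nor stay at a positive constant, and it must tend to $M$.

Moment arguments are a classical tool for proving blow-up (\cite{Fujita,Nagai}). The closest precedent for Lemma \ref{key} is the work of Biler and Zienkiewicz (\cite{BZ}), who derive a Riccati inequality for a Gaussian moment in $\R^n$ by means of the Cauchy-Schwarz inequality. Our condition \eqref{onescale} is a radial concentration condition of the type known from \cite{BKZ,BZ} to force blow-up. What we add is to keep the point mass in the inequality, which makes it informative after blow-up. From \cite{F} we take the ideas of approximating from below, of obtaining $w_s>0$ from the strong maximum principle, and of removing the boundary term at $s=0$ along a suitable sequence. No result of \cite{F} is used.

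\begin{proposition}\label{prop1}
There is an admissible $w$ that lies below every admissible function. It is smooth in $(0,L]\times(0,\infty)$, and $w_s$ is continuous in $(0,L]\times[0,\infty)$.

For every admissible $w$, the function $h$ is nondecreasing and right-continuous. Given $\gamma\in(0,\beta)$, $c,\tau,\eta>0$ and $\sigma\in(0,L)$, there is $\delta=\delta(n,R,m,\gamma,c,\tau,\eta,\sigma)>0$ such that \eqref{lower} and $w_0(\sigma)\leq\eta/2$ imply $0<h(t_0)<\eta$ for some $t_0\in(0,\tau)$.
\end{proposition}

\begin{proposition}\label{prop2}
If $w$ is admissible and $h(t_0)>0$, then $h$ is strictly increasing on $[t_0,\infty)$, and $h(t)\to M$ exponentially as $t\to\infty$.
\end{proposition}

\section{Comparison and construction of the minimal solution}

Besides the weak and strong maximum principles for linear parabolic equations (\cite[Chapter 3]{PW}), we use three standard facts. None of them concerns singular solutions.

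\begin{itemize}
\item[(A)] \emph{Local existence} (see \cite{Winkler}). Under \eqref{init}, there is $T>0$ such that \eqref{KS} has a radial classical solution whose first component satisfies $0\leq\hat u\in C^0(\bom\times[0,T])\cap C^{2,1}(\bom\times(0,T])$. Its accumulated density $\hat w(s,t):=\int_0^{s^{1/n}}r^{n-1}\hat u(r,t)\,dr$ solves \eqref{pde}--\eqref{data} for $t\leq T$ (\cite{JL}). Note that $\hat w_s(s,t)=\frac1n\hat u(s^{1/n},t)$ is continuous on $[0,L]\times[0,T]$.
\item[(B)] \emph{Solvability away from the origin} (\cite[Theorems V.6.1 and IV.5.2]{LSU}). For $\eps\in(0,L)$, equation \eqref{pde} is uniformly parabolic on $[\eps,L]$. For smooth initial data that are constant near both endpoints, the Dirichlet problem with these constants as boundary values has a solution in $C^\infty([\eps,L]\times[0,\infty))$.
\item[(C)] \emph{Local estimates} (\cite[Theorems III.10.1 and IV.10.1]{LSU}, the latter iterated). A classical solution of \eqref{pde} in $(\eps,L]\times(0,\infty)$ with values in $[0,M]$ and a constant value at $s=L$ is smooth there. On compact subsets of this set, each derivative has a bound that is independent of the solution.
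\end{itemize}

We need comparison only on intervals that stay away from $s=0$.

\begin{lemma}\label{comp}
Let $0<\eps<L$ and $T>0$, and let $\Gamma$ be the parabolic boundary of $Q:=[\eps,L]\times[0,T]$. Suppose that $w,\tilde w\in C^0(Q)\cap C^{2,1}(Q\setminus\Gamma)$ solve \eqref{pde} in $Q\setminus\Gamma$ and that $|w_s|\leq K$. Then both $d=w-\tilde w$ and $d=\tilde w-w$ satisfy $\max_Qd_+\leq e^{nKT}\max_\Gamma d_+$.
\end{lemma}

\begin{proof}
We have $d_t=ad_{ss}+(n\tilde w-\mu s)d_s+nw_sd$. Apply the weak maximum principle to $e^{-nKt}d$.
\end{proof}

We also record that for a smooth solution of \eqref{pde}, the derivative $z=w_s$ satisfies
\begin{equation}\label{zeq}
z_t=az_{ss}+(a'+nw-\mu s)z_s+(nw_s-\mu)z.
\end{equation}

\begin{lemma}\label{exist}
There is an admissible $w\in C^\infty((0,L]\times(0,\infty))$ such that $w_s\in C^0((0,L]\times[0,\infty))$ and $w\leq\tilde w$ for every admissible $\tilde w$.
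\end{lemma}

\begin{proof}
Since $w_0'$ is continuous and nonnegative, for $k\in\mathbb N$ we can choose $\eps_k\in(0,\min\{\frac1k,L\})$ and $g_k\in C_c^\infty((\eps_k,L))$ with $0\leq g_k\leq w_0'$ and $\int_0^L(w_0'-g_k)\leq\frac1k$. Then $w_{0k}(s):=\int_0^sg_k$ satisfies $w_0-\frac1k\leq w_{0k}\leq w_0$. Let $w_k$ be the solution on $[\eps_k,L]$ given by (B), with initial data $w_{0k}$ and boundary values $0$ and $w_{0k}(L)$.

The maximum principle gives $0\leq w_k\leq w_{0k}(L)\leq M$. Hence $w_{ks}\geq0$ at both endpoints. This also holds at $t=0$, so $w_{ks}\geq0$ everywhere by the maximum principle for \eqref{zeq}. By (C), a subsequence converges with all derivatives, locally uniformly in $(0,L]\times(0,\infty)$. The limit $w$ is a smooth solution of \eqref{pde} with $w\geq0$, $w_s\geq0$ and $w(L,t)=M$. We set $w(\cdot,0):=w_0$.

Take $T$ and $\hat w$ from (A) and let $K:=\max\hat w_s$. Since $0\leq\hat w(\eps_k,t)\leq K\eps_k$, we have $|\hat w-w_k|\leq\frac{K+1}k$ on the parabolic boundary of $[\eps_k,L]\times[0,T]$. Lemma \ref{comp} therefore yields $w=\hat w$ for $t\leq T$. Thus $w$ and $w_s$ are continuous up to $t=0$, and $w$ is admissible.

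Finally, any admissible $\tilde w$ satisfies $w_k\leq\tilde w$ at $s=\eps_k$, at $s=L$ and at $t=0$. Lemma \ref{comp} gives $w_k\leq\tilde w$ for all times, and so $w\leq\tilde w$.
\end{proof}

\begin{lemma}\label{pos}
Every admissible $w$ satisfies $w_s>0$ in $(0,L)\times(0,\infty)$.
\end{lemma}

\begin{proof}
By (C), $w_s$ is a nonnegative smooth solution of \eqref{zeq}. If it vanished at a point $(s_1,t_1)$ of this set, the strong maximum principle would give $w_s\equiv0$, and hence $w\equiv M$, in $(0,L)\times(0,t_1]$. This contradicts $w_0\not\equiv M$.
\end{proof}

\section{Collapse into a Dirac mass}

In this section and the next two, $w$ is an arbitrary admissible function. We extend it by $w:=M$ for $s>L$. For $\lambda>0$ and $t\geq0$ we define
\begin{equation}\label{y}
y_\lambda(t):=\lambda\int_0^\infty e^{-\lambda s}w(s,t)\,ds=h(t)+\int_0^Le^{-\lambda s}w_s(s,t)\,ds,
\end{equation}
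where the second form comes from an integration by parts. The first form shows that $y_\lambda$ is continuous on $[0,\infty)$ and that $y_\lambda\leq M$. The second shows that $y_\lambda(t)\to h(t)$ as $\lambda\to\infty$, and that
\begin{equation}\label{gap}
y_\lambda(t)-h(t)\geq e^{-\lambda s}\big(w(s,t)-h(t)\big)\geq0\qquad\text{for all }s\in(0,L].
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{key}
Let $B:=2+\mu R^2/n^2$ and $A:=4nB^{1+\beta}$. Each $y_\lambda$ is locally Lipschitz in $(0,\infty)$. If $y_\lambda(t_0)\geq A\lambda^{-\beta}$ for some $t_0\geq0$, then $y_\lambda$ is nondecreasing on $[t_0,\infty)$ and
\begin{equation}\label{riccati}
y_\lambda'\geq\frac{n\lambda}4\,y_\lambda\,(y_\lambda-h)\qquad\text{a.e.\ in }(t_0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Write $y=y_\lambda$ and $q(s):=\lambda a(s)-a'(s)-\mu s$. For $\eps\in(0,L)$ and $t>0$, equation \eqref{pde} and one integration by parts give
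\[
\frac d{dt}\int_\eps^Le^{-\lambda s}w\,ds=\Big[ae^{-\lambda s}w_s\Big]_{s=\eps}^{s=L}+\int_\eps^Le^{-\lambda s}(nw+q)w_s\,ds.
\]
We integrate this over $(t_1,t_2)$, where $0<t_1<t_2$. The function $H(s):=\int_{t_1}^{t_2}w_s(s,t)\,dt$ is nonnegative and integrable on $(0,L)$. So there are $\eps_j\searrow0$ with $\eps_jH(\eps_j)\to0$, and thus $a(\eps_j)H(\eps_j)\to0$. As $nw+q$ is bounded and $\int_0^Lw_s\,ds\leq M$, the limit along $(\eps_j)$ is
\begin{equation}\label{identity}
y(t_2)-y(t_1)=\lambda\int_{t_1}^{t_2}\Big\{a(L)e^{-\lambda L}w_s(L,t)+\int_0^Le^{-\lambda s}(nw+q)w_s\,ds\Big\}\,dt.
\end{equation}
The expression in braces is locally bounded for $t>0$, so $y$ is locally Lipschitz. We now bound its three parts from below.

The boundary term is nonnegative. For the nonlinear term, we integrate by parts and use the Cauchy-Schwarz inequality for the probability measure $\lambda e^{-\lambda s}ds$:
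\[
2\int_0^Le^{-\lambda s}ww_s\,ds=\lambda\int_0^\infty e^{-\lambda s}w^2\,ds-h^2\geq y^2-h^2\geq y(y-h).
\]
For the last part, note that $1+\beta\leq2$ and $s\leq R^2s^\beta$ on $(0,L]$. Hence
\[
q(s)\geq n^2s^\beta(\lambda s-B)\geq-n^2B\Big(\frac B\lambda\Big)^\beta=-\frac n4A\lambda^{-\beta},
\]
because the second expression is negative only if $s<B/\lambda$. Since $\int_0^Le^{-\lambda s}w_s\,ds=y-h$, identity \eqref{identity} yields
\[
y'\geq\frac{n\lambda}4\,(y-h)\,\big(2y-A\lambda^{-\beta}\big)\qquad\text{a.e.\ in }(0,\infty).
\]
Thus $y$ is nondecreasing on every interval on which $2y>A\lambda^{-\beta}$. If $y(t_0)\geq A\lambda^{-\beta}$, continuity therefore shows that $y$ is nondecreasing on all of $[t_0,\infty)$. There $2y-A\lambda^{-\beta}\geq y$, which gives \eqref{riccati}.
\end{proof}

As long as $h=0$, inequality \eqref{riccati} drives $y_\lambda$ to infinity in finite time. Since $y_\lambda$ is bounded, a point mass must appear first.

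\begin{lemma}\label{collapse}
Suppose that
\begin{equation}\label{onescale}
w_0(s_0)\geq eA\,s_0^\beta\qquad\text{for some }s_0\in(0,L].
\end{equation}
Then $h(t_0)>0$ for some $t_0\in(0,T_0)$, where $T_0:=\frac{4es_0}{nw_0(s_0)}$.
\end{lemma}

\begin{proof}
Let $\lambda:=1/s_0$. By \eqref{gap} and $h(0)=0$ we have $y_\lambda(0)\geq w_0(s_0)/e\geq A\lambda^{-\beta}$. If $h$ vanished on $(0,T_0)$, then \eqref{riccati} would give $(1/y_\lambda)'\leq-\frac{n\lambda}4$ a.e.\ there, and so
\[
\frac1M\leq\frac1{y_\lambda(T_0)}\leq\frac e{w_0(s_0)}-\frac{nT_0}{4s_0}=0.
\]
This is impossible.
\end{proof}

An upper bound for $h$ follows from a single test function.

\begin{lemma}\label{upper}
For $\sigma\in(0,L)$ there is $C=C(n,R,m,\sigma)>0$ such that $h(t)\leq w_0(\sigma)+Ct$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $0\leq\zeta\in C_c^\infty((0,\sigma))$ with $\int\zeta=1$. Since $0\leq w\leq M$,
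\[
\frac d{dt}\int_0^\sigma\zeta w\,ds=\int_0^\sigma\Big\{\big((a\zeta)''+\mu(s\zeta)'\big)w-\frac n2\zeta'w^2\Big\}\,ds\leq C.
\]
Hence $h(t)\leq\int\zeta w(\cdot,t)\leq\int\zeta w_0+Ct\leq w_0(\sigma)+Ct$.
\end{proof}

\begin{corollary}\label{small}
Let $\gamma\in(0,\beta)$, $c,\tau,\eta>0$ and $\sigma\in(0,L)$. For all sufficiently small $\delta>0$, with a bound depending only on these numbers and on $n,R,m$, the conditions \eqref{lower} and $w_0(\sigma)\leq\eta/2$ imply $0<h(t_0)<\eta$ for some $t_0\in(0,\tau)$.
\end{corollary}

\begin{proof}
Take $C$ from Lemma \ref{upper}, and put $\tau_*:=\min\{\tau,\frac\eta{2C}\}$ and $s_0:=\delta^{1/(2-\gamma)}$. Since $\gamma<\beta<1$, for all small $\delta$ we have
\[
s_0\leq L,\qquad\frac c2s_0^\gamma\geq eAs_0^\beta,\qquad\frac{8e}{nc}s_0^{1-\gamma}\leq\tau_*.
\]
Condition \eqref{lower} at $s=s_0$ reads $w_0(s_0)\geq\frac c2s_0^\gamma$. So Lemma \ref{collapse} applies with $T_0\leq\tau_*$ and gives $t_0\in(0,\tau_*)$ with $h(t_0)>0$. By Lemma \ref{upper}, $h(t_0)\leq\frac\eta2+Ct_0<\eta$.
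\end{proof}

\section{Monotonicity and right-continuity of the point mass}

If $h(t_1)>0$, then $y_\lambda(t_1)\geq h(t_1)\geq A\lambda^{-\beta}$ for all large $\lambda$. Lemma \ref{key} then shows that for these $\lambda$,
\begin{equation}\label{linear}
y_\lambda'\geq\frac{n\lambda}4\,h(t_1)\,(y_\lambda-h)\geq0\qquad\text{a.e.\ in }(t_1,\infty).
\end{equation}
All remaining properties of $h$ come from this linear inequality.

\begin{lemma}\label{mono}
The function $h$ is nondecreasing and right-continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $0\leq t_1<t_2$. If $h(t_1)=0$, then $h(t_2)\geq h(t_1)$ trivially. Otherwise \eqref{linear} gives $y_\lambda(t_2)\geq y_\lambda(t_1)$ for large $\lambda$, and $\lambda\to\infty$ yields $h(t_2)\geq h(t_1)$. Consequently, for every $s\in(0,L]$,
\[
h(t_1)\leq\lim_{t\searrow t_1}h(t)\leq\lim_{t\searrow t_1}w(s,t)=w(s,t_1).
\]
Letting $s\searrow0$ proves right-continuity.
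\end{proof}

\begin{lemma}\label{strict}
If $h(t_1)>0$ and $t_2>t_1$, then $h(t_2)>h(t_1)$.
\end{lemma}

\begin{proof}
Otherwise $h$ equals a constant $b>0$ on $[t_1,t_2]$, by Lemma \ref{mono}. Put $\ell:=\frac n4b(t_2-t_1)$ and fix $s\in(0,\min\{\ell,L\})$. Since $h(0)=0$, we have $t_1>0$, so $w(s,t_1)>b$ by Lemma \ref{pos}. For large $\lambda$, \eqref{linear} and \eqref{gap} give
\[
M\geq y_\lambda(t_2)-b\geq e^{\lambda\ell}\big(y_\lambda(t_1)-b\big)\geq e^{\lambda(\ell-s)}\big(w(s,t_1)-b\big).
\]
The right-hand side tends to infinity as $\lambda\to\infty$, a contradiction.
\end{proof}

\section{Complete aggregation at the origin in the large time limit}

For the long-time behavior, one fixed value of $\lambda$ suffices.

\begin{lemma}\label{limit}
If $h(t_1)>0$, then there is $\kappa>0$ such that
\[
0\leq M-h(t+1)\leq\frac M\kappa e^{-\kappa(t-t_1)}\qquad\text{for all }t\geq t_1.
\]
\end{lemma}

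\begin{proof}
Fix $\lambda$ so large that \eqref{linear} holds, and let $\kappa:=\frac{n\lambda}4h(t_1)e^{-\lambda L}$. By \eqref{gap} with $s=L$,
\[
y_\lambda'\geq\kappa(M-h)\geq\kappa(M-y_\lambda)\qquad\text{a.e.\ in }(t_1,\infty).
\]
Hence $M-y_\lambda(t)\leq Me^{-\kappa(t-t_1)}$. Since $h$ is nondecreasing, the first of these inequalities also gives
\[
\kappa\big(M-h(t+1)\big)\leq\kappa\int_t^{t+1}(M-h)\leq y_\lambda(t+1)-y_\lambda(t)\leq M-y_\lambda(t).\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[\textbf{Proof of Proposition \ref{prop1}}]
Combine Lemma \ref{exist}, Lemma \ref{mono} and Corollary \ref{small}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop2}}]
By Lemma \ref{mono}, $h$ is positive on $[t_0,\infty)$. Now apply Lemmas \ref{strict} and \ref{limit}.
\end{proof}

It remains to return to the original variables.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
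Let $w$ be the minimal admissible function from Proposition \ref{prop1}, and define
\[
\theta(t):=\omega_nh(t),\qquad\rho(x,t):=nw_s(|x|^n,t),\qquad u(t):=\theta(t)\delta_0+\rho(\cdot,t)\,dx,
\]
\[
v(x,t):=\int_{|x|}^Rr^{1-n}\Big(w(r^n,t)-\frac\mu nr^n\Big)\,dr.
\]
Then $\rho$ is nonnegative and has the stated regularity, $u(t)(B_r(0))=\omega_nw(r^n,t)$ for $r\in(0,R]$, and $u(t)$ has total mass $m$. The function $v$ is smooth for $x\neq0$ and $t>0$, with $|\nabla v|\leq M|x|^{1-n}$ and $|v|\leq M|x|^{2-n}$. So $v$ is bounded in $W^{1,1}(\Omega)$, uniformly in time. For radial $\psi=\Psi(|x|)\in C^\infty(\bom)$, we integrate by parts and use $w(L,t)=\frac\mu nR^n$ to find
\begin{align*}
\int_\Omega\nabla v\cdot\nabla\psi\,dx&=\omega_n\int_0^R\Big(\frac\mu nr^n-w(r^n,t)\Big)\Psi'(r)\,dr\\
&=\theta(t)\psi(0)+\int_\Omega(\rho-\mu)\psi\,dx.
\end{align*}
This is \eqref{veq}, so $(u,v)$ is a solution in the sense of Definition \ref{def}. The accumulated density of any other such solution is admissible and therefore lies above $w$. Thus $(u,v)$ is minimal.

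By Proposition \ref{prop1}, $\theta$ is nondecreasing and right-continuous. Given $\gamma,c,\tau$ and $\eta$, choose $\sigma\in(0,L)$ with $\omega_nw_0(\sigma)\leq\eta/2$. The same proposition, with $\eta/\omega_n$ in place of $\eta$, provides $\delta>0$ such that \eqref{lower} implies $0<\theta(t_0)<\eta$ for some $t_0\in(0,\tau)$. Strict monotonicity on $[t_0,\infty)$ and exponential convergence to $\omega_nM=m$ follow from Proposition \ref{prop2}.
\end{proof}

\end{document}
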